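\documentclass[a4paper,12pt]{article}
\usepackage{cite}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title{The ``Universal'' Area Quantum Without a Fudge
Factor~\footnote{Or, more literally: {\it Bekenstein's Minimal Area
Increase from Local Quantum Field Theory}.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}

Bekenstein's capture argument gives the least increase of a black hole's
area as $8\pi$ Planck units times an undetermined factor, and this factor
has been used to defend both $8\pi$ and $4$ as the area quantum. We replace
the estimate by a theorem. In any four-dimensional local quantum field
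theory, whatever its masses, spins and interactions, a pure state that is
strictly localized in a ball of radius $b$ and orthogonal to the vacuum has
energy at least $\hbar/b$. Capturing such a body from a position clear of
the horizon therefore raises the mean area of a large black hole by at least
$8\pi$. Two variants of the problem are solved with the best constant. For
excitations made by a weak local source, the infimum is $8\pi\nu$, where
$\nu\approx 2.0061$. When size is measured by a root-mean-square radius, the
minimum is exactly $8\pi$.

\end{abstract}
\newpage
\section*{ }

The idea that the area of a black hole comes in equal steps is due to
Bekenstein \cite{bek-1}, and so is the oldest way of estimating the step:
let the hole swallow one particle as gently as quantum theory permits, and
see how much the horizon grows \cite{bek-4}. Half a century later, the
answer is still disputed. With the levels written
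as~\footnote{Spacetime is four-dimensional and $\hbar=c=k_B=1$, so that
$l_P^2=G$.}
\be
A_n\;=\;A_0+\gamma\, l_P^2\, n\;,\qquad n=0,1,2,\ldots\;,
\label{levels}
\ee
the candidates include $\gamma=8\pi$ \cite{bek-4,mag}, $4\ln 2$ \cite{BMu},
$4\ln 3$ \cite{hod-1} and $4$ \cite{hod-2,BMV}.

Let us recall how the estimate goes. Near a non-extremal horizon of surface
gravity $\kappa$, the geometry is flat and the horizon generator is $\kappa$
times a boost. By the first law, a neutral body then changes the mean area by
\be
\frac{\delta A}{l_P^2}\;=\;8\pi\int x\,\la T_{00}\ra\, d^3x\;=\;8\pi E d\;.
\label{area}
\ee
Here $x$ is the proper distance from the horizon on the slice where the body
is released, $E$ is the locally measured energy and $d$ is the distance of
the center of energy from the horizon.~\footnote{This is the leading order
for a body whose size and distance from the horizon are large compared with
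$l_P$ and small compared with $1/\kappa$ and the curvature radius. The flat
vacuum stands for the state that is regular at the horizon, and $\delta A$
is measured relative to it. As in \cite{BMV,med}, Eq.~(\ref{area}) is the
starting point; what we prove are exact statements about its right-hand
side.} Everything depends on how small $Ed$ can be.

Banerjee, Majhi and Vagenas \cite{BMV} set $d=\epsilon\,\Delta X$, with
$\Delta X$ a position uncertainty. They use a thermal distribution to trade
the energy for its spread, apply the uncertainty principle and find
\be
\delta A\;\geq\;8\pi\epsilon\, l_P^2\;.
\label{fudge}
\ee
A second thermal argument leads them to $\delta A=4l_P^2$, that is, to
$\epsilon=1/2\pi$. Medved \cite{med} replied that this confuses canonical
fluctuations with the microcanonical spectrum, and that the weight of the
other evidence favors $8\pi$. He accepted Eq.~(\ref{fudge}), however, with
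$\epsilon$ undetermined.

As far as we know, the coefficient has remained so. Bekenstein himself
carried an unknown factor \cite{bek-rev}, and others fix it by calibration
\cite{AC}. The evidence from quasinormal modes, meanwhile, becomes ambiguous
once there is a second horizon \cite{ska}. There has been rigorous progress
on a neighboring question, the entropy bound \cite{cas,lon,HLM}. The result
closest to ours is Longo's \cite{lon}: for a state localized in a region of
width $2b$, the vacuum relative entropy in that region is at most $2\pi bE$.
But this bounds $Eb$ by another property of the state, whereas the capture
argument needs a pure number.

We will supply that number. Bekenstein's particle is a body of radius $b$
whose center is at a distance $d\geq b$ from the horizon, and quantum field
theory can give ``radius'' an exact meaning. We make the standard
assumptions \cite{haag}. The translations
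$U(t,\bx)=e^{i(Ht-\mathbf{P}\cdot\bx)}$ obey $H\geq|\mathbf{P}|$ and have a
unique vacuum $\Om$. Wedge-shaped regions carry von Neumann algebras that
grow with the region, are translation covariant and have $\Om$ as a cyclic
and separating vector. Spacelike separated operators commute, unless both
are fermionic, in which case they anticommute.

Say that a bounded operator, bosonic or fermionic, is {\it in the ball}
$|\bx|<b$ if it belongs to the algebra of each wedge
\be
W_{\bn}\;=\;\{(t,\bx):\;\bn\cdot\bx+b>|t|\}\;,\qquad |\bn|=1\;.
\ee
A state is {\it strictly localized} in the ball if it has the form
$\psi=V\Om$, with $V$ in the ball and $V^\dagger V=1$. Any unitary operation
inside the ball produces such a state, and no measurement outside can
distinguish it from the vacuum.~\footnote{The notion is that of Knight and
Licht \cite{KL}. Conversely, in a bosonic theory with wedge duality, every
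vector that looks like the vacuum outside the ball has this form \cite{lon}.}

Our results are the following three, of which the first is the main one.
Throughout, $E=\la\psi,H\psi\ra$ for a unit vector $\psi$.

\medskip\noindent
{\bf (A)} {\it Every state that is strictly localized in a ball of radius
$b$ satisfies}
\be
Eb\;\geq\;1-|\la\Om,\psi\ra|^2\;.
\label{A}
\ee
{\it Hence $\delta A\geq 8\pi l_P^2$ whenever $\psi$ is orthogonal to the
vacuum and $d\geq b$.}

\medskip
The right-hand side of Eq.~(\ref{A}) is the probability that there is
anything to capture. If the ball is centered on the center of energy, the
condition $d\geq b$ says only that the ball does not reach past the horizon.
No adjustable factor is left.

A weak source in the ball acts as $e^{i\eta F}$, with $\eta$ small,
$F=F^\dagger$ and $\la\Om,F\Om\ra=0$. The excitation that it creates, if it
creates any, is proportional to $F\Om$. For such states we can give the best
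constant. With $\hat w(p)=\int w(x)e^{-ipx}dx$, define
\be
\frac1\nu\;=\;\sup\left\{
\frac{\int_{\mathbb R}|\hat w|^2\,dp/|p|}{\int_{\mathbb R}|\hat w|^2\,dp}
\;:\; 0\neq w\in L^2(-1,1)\,,\;\int w\,dx=0\right\}.
\label{nu}
\ee

\noindent
{\bf (B)} {\it If $F$ is a bosonic Hermitian operator in the ball, with
$\la\Om,F\Om\ra=0$, and $\psi=F\Om/\|F\Om\|$, then}
\be
Eb\;\geq\;\nu\;,\qquad\mbox{\it where}\quad 2.003<\nu<2.04\;.
\label{B}
\ee
{\it The bound is approached by spherically symmetric states of a free
massless scalar. Over all theories, the infimum of $\delta A$ for such states
with $d\geq b$ is therefore exactly $8\pi\nu l_P^2$.}~\footnote{The number
$\nu$ is known in hydrodynamics as the lowest sloshing eigenvalue of deep
water under a lid with a strip-shaped opening. Its numerical value is
$2.0061$ \cite{slosh}. We use only the bounds in Eq.~(\ref{B}), which are
proved below.}

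\medskip
One may prefer, as in \cite{BMV,med}, to measure size by an uncertainty. Let
$K_i$ be the boost generators, $K_i=\int x_iT_{00}\,d^3x$, with the origin
at the center of energy so that $\la K_i\ra=0$. Since $K_i=x_iH$ for a
classical particle, the energy-weighted mean-square spread of the position is
\be
R^2\;=\;\frac1E\sum_{i=1}^3\|H^{-1/2}K_i\psi\|^2\;.
\label{R}
\ee

\noindent
{\bf (C)} {\it In any unitary positive-energy representation of the
Poincar\'e group without zero-energy vectors, every state with finite $E$
and $R$ satisfies}
\be
ER\;\geq\;1\;.
\label{C}
\ee
{\it For one massless spinless particle, equality is attained, and the
stationary values of $ER$ are precisely $1,2,3,\ldots$. The least value of
$\delta A$ with $d\geq R$ is therefore exactly $8\pi l_P^2$.}

\medskip
We begin with (A) for bosonic $V$. For any $F$ in the ball with
$\la\Om,F\Om\ra=0$, let $\mu_+$ and $\mu_-$ be the joint spectral measures
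of $(H,\mathbf{P})$ in the vectors $F\Om$ and $F^\dagger\Om$. Write
$(\om,\bp)$ for the spectral variables, $p=|\bp|$ and $m^2=\om^2-p^2$, and
set
\be
N_\pm\;=\;\int d\mu_\pm\;,\qquad E_\pm\;=\;\int\om\, d\mu_\pm\;.
\ee
We claim that every bosonic $F$ of this kind obeys
\be
bE_+\;\geq\;N_+\;+\;\frac{N_+-N_-}{2\pi}\;.
\label{master}
\ee
This implies (A). Indeed, for $F=V-\la\Om,V\Om\ra$ we have $E_+=E$ and
$N_+=1-|\la\Om,\psi\ra|^2$, while $N_-\leq N_+$ because
$\|V^\dagger\Om\|\leq1$.~\footnote{Longo's operator inequality
$-\ln\Delta\leq2\pi bH$ \cite{lon}, with $\Delta$ the modular operator of
the ball, gives Eq.~(\ref{master}) without the first term on the right,
through $-\ln\Delta\geq1-\Delta$. For unitary $V$ one has $N_+=N_-$, so the
first term is the whole of our bound.}

We may assume that all moments of $\mu_\pm$ are finite. To arrange this,
average the time translates of $F$ with a smooth probability density
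supported in $|t|<\eta$. This enlarges $b$ to $b+\eta$ and multiplies
$\mu_\pm$ by a rapidly decreasing function of $\om$, which is at most $1$
and tends to $1$ as $\eta\to0$. All our inequalities survive that limit. We
also choose the unit of length so that $b=1$.

The proof of Eq.~(\ref{master}) takes three steps. The first is to show that
locality holds separately in each range of masses.~\footnote{This is
familiar for Lorentz-covariant two-point functions from their spectral
representation. We include an argument that needs only the assumptions
above.} Let $S=J\Delta^{1/2}$ be the Tomita operator of the algebra of
$W_\bn$. Thus $SF\Om=F^\dagger\Om$, and $S^\dagger Y^\dagger\Om=Y\Om$ for
$Y$ in the commutant. Borchers' theorem \cite{bor} states that the null
momenta $P_\pm=H\pm\bn\cdot\mathbf{P}$ commute with $J$, and that
conjugation by $\Delta^{is}$ multiplies one of them by $e^{2\pi s}$ and the
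other by $e^{-2\pi s}$. The transverse translations preserve both the wedge
and $\Om$, so they commute with $J$ and $\Delta$. It follows that every
spectral projection $\chi$ of the squared mass $P_+P_--\mathbf{P}_\perp^2$
commutes with $J$ and $\Delta$, and hence with $S$. Therefore
\be
\la Y\Om,\chi F\Om\ra\;=\;\la S\chi F\Om,Y^\dagger\Om\ra
\;=\;\la\chi F^\dagger\Om,Y^\dagger\Om\ra\;.
\ee
If $|\bx|>2+|t|$, we may take $\bn=-\bx/|\bx|$ and
$Y=U(t,\bx)FU(t,\bx)^\dagger$, which gives
\be
\int\chi\, e^{-i(\om t-\bp\cdot\bx)}d\mu_+\;=\;
\int\chi\, e^{i(\om t-\bp\cdot\bx)}d\mu_-\;.
\label{local}
\ee

Divide the masses into the slice $m=0$ and the slices
$M^2\leq m^2<\frac32M^2$, with $M^2=(3/2)^j$ and $j\in\mathbb Z$. Since
Eq.~(\ref{master}) is linear in $\mu_\pm$, it suffices to prove it on each
slice. Until that is done, $\mu_\pm$, $N_\pm$ and $E_\pm$ will refer to a
single slice.

Take Eq.~(\ref{local}) and its time derivative at $t=0$, and average over
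the direction of $\bx$. We learn that the smooth functions
\be
\int\frac{\sin p|\bx|}{p|\bx|}\,(d\mu_+-d\mu_-)\qquad{\rm and}\qquad
\int\frac{\sin p|\bx|}{p|\bx|}\;\om\,(d\mu_++d\mu_-)
\ee
vanish for $|\bx|>2$. By Fourier inversion in three dimensions, the
distributions of $p$ under the two measures have the form
\be
d\mu_+-d\mu_-\;\to\;p^2a_0(p)\,dp\;,\qquad
\om\,(d\mu_++d\mu_-)\;\to\;p^2a_1(p)\,dp\;.
\label{dens}
\ee
Here $a_0$ and $a_1$ are even entire functions of exponential type at most
$2$, real and rapidly decreasing on the real line. (As $\om>0$ almost
everywhere, $\mu_\pm$ give no weight to $p=0$.) From $\om\geq p$ we get
$a_1\geq|p\,a_0|$, and so
\be
g(p)\;\equiv\;\tfrac12\left[a_1(p)+p\,a_0(p)\right]\;\geq\;0
\qquad\mbox{for all real }p\;.
\ee

We now use a classical factorization theorem \cite{BK}: an entire function
of exponential type at most $2$ that is non-negative and integrable on the
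real line equals $|\hat u|^2$ there, for some $u\in L^2$ supported in
$[-1,1]$. So $g=|\hat u|^2$. Because $g$ decreases rapidly, $u$ is smooth on
the whole line.

The second step is to prove, for every such $u$, that
\be
\int_0^\infty p\,(p-1)\,|\hat u|^2dp\;\geq\;
\frac1{2\pi}\int_{\mathbb R}p\,|\hat u|^2dp\;.
\label{lemma}
\ee
This is the sum of the two inequalities~\footnote{Both come from conformal
field theory. The first is the unitarity bound on the conformal Hamiltonian
\cite{mack}. The second uses the Hislop--Longo modular Hamiltonian
\cite{HL}, here for a chiral current on an interval. Conformal generators
were applied to Bekenstein-type bounds in \cite{BC}. The point of our first
and third steps is that the theory itself need not be conformal.}
\begin{align}
\frac12\int_0^\infty p^2\left(|\hat u|^2+|\hat u'|^2\right)dp
&\;\geq\;\int_0^\infty p\,|\hat u|^2dp\;,\label{half1}\\
\frac12\int_0^\infty p^2\left(|\hat u|^2-|\hat u'|^2\right)dp
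&\;\geq\;\frac1{2\pi}\int_{\mathbb R}p\,|\hat u|^2dp\;,\label{half2}
\end{align}
where $\hat u'=d\hat u/dp$. Eq.~(\ref{half1}) follows on expanding
$\int_0^\infty p^2|\hat u+\hat u'|^2dp\geq0$ and integrating the cross term
by parts.

For Eq.~(\ref{half2}), let $w$ also be smooth with support in $[-1,1]$. Put
$x=\tanh(s/2)$ and $u_\sharp(s)=u(x)$, $w_\sharp(s)=w(x)$; these are Schwartz
functions of $s$. Then
\begin{align}
\int_0^\infty p\;\overline{\hat u}\,\hat w\,dp
&\;=\;-\iint\frac{\overline{u(x)}\,w(x')\,dx\,dx'}{(x-x'+i0)^2}
\;=\;-\iint\frac{\overline{u_\sharp(s)}\,w_\sharp(s')\,ds\,ds'}
{4\sinh^2\frac12(s-s'+i0)}\nonumber\\
&\;=\;\int_{\mathbb R}\frac{k}{1-e^{-2\pi k}}\;
\overline{\hat u_\sharp}\,\hat w_\sharp\,dk\;,
\label{thermal}
\end{align}
the last step being the usual Fourier transform of a thermal two-point
function. Choose $w=-\frac i2(1-x^2)\,du/dx$. In the variable $p$ this
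means $\hat w=\frac12(1+\partial_p^2)(p\hat u)$. Since
$\int_0^\infty|(p\hat u)'|^2dp=\int_0^\infty p^2|\hat u'|^2dp$, an
integration by parts turns the left-hand side of Eq.~(\ref{thermal}) into
that of Eq.~(\ref{half2}). In the variable $k$ it means
$\hat w_\sharp=k\,\hat u_\sharp$. The weight $k/(1-e^{-2\pi k})$ is positive
and $k\geq(1-e^{-2\pi k})/2\pi$, so the right-hand side of
Eq.~(\ref{thermal}) is at least
\be
\frac1{2\pi}\int_{\mathbb R}k\,|\hat u_\sharp|^2dk
\;=\;-i\int\overline{u_\sharp}\,\frac{du_\sharp}{ds}\,ds
\;=\;-i\int\overline{u}\,\frac{du}{dx}\,dx
\;=\;\frac1{2\pi}\int_{\mathbb R}p\,|\hat u|^2dp\;.
\ee
This proves Eq.~(\ref{half2}), and with it Eq.~(\ref{lemma}).

The third step is to control the mass. By Eq.~(\ref{dens}),
\begin{align}
\int_{\mathbb R}p\,g\,dp&\;=\;N_+-N_-\;,\nonumber\\
\int_0^\infty p\,(p-1)\,g\,dp&\;=\;
\int\frac{p-1}{2p}\,\big[(\om+p)\,d\mu_++(\om-p)\,d\mu_-\big]\;.
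\end{align}
Let $D=E_+-N_+-(N_+-N_-)/2\pi$, which we must show to be non-negative. Using
the identity
$\om-1-\frac{p-1}{2p}(\om+p)=\frac{p+1}{2p}(\om-p)$, we can rewrite
Eq.~(\ref{lemma}) as
\be
D\;\geq\;\frac12\int(\om-p)\Big(1+\frac1p\Big)d\mu_+
\;-\;\frac12\int(\om-p)\Big(1-\frac1p\Big)d\mu_-\;.
\label{D1}
\ee
On the massless slice the right-hand side vanishes and we are done.

On a massive slice, suppose that $D<0$; that is,
$E_++N_-/2\pi<(1+1/2\pi)N_+$. Then $N_+>0$, and the inequality of arithmetic
and geometric means gives
\be
E_+N_-\;<\;\frac{(2\pi+1)^2}{8\pi}\,N_+^2\;<\;\frac83\,N_+^2\;.
\label{D2}
\ee
Now use $\om-p=m^2/(\om+p)$ in Eq.~(\ref{D1}). The first integrand is at
least $M^2/2\om$. The second is negative for $p<1$, and for $p\geq1$ it is at
most $m^2(p-1)/2p^2\leq m^2/8\leq3M^2/16$. The Cauchy--Schwarz inequality
gives $\int d\mu_+/\om\geq N_+^2/E_+$, and so
\be
D\;\geq\;\frac{M^2}{4}\left(\frac{N_+^2}{E_+}-\frac38\,N_-\right).
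\ee
By Eq.~(\ref{D2}) this is positive, which is a contradiction. Summing over
the slices establishes Eq.~(\ref{master}), and hence (A) for bosons.

Next come (B) and the fermionic case of (A), for which no slicing is needed.
For bosonic $F$, apply the factorization theorem to $p^2a_1$, with $a_1$ now
defined by the full measures. This gives $p^2a_1=|\hat w|^2$, where $w$ is
supported in $[-1,1]$, $\hat w(0)=0$ and $|\hat w|^2$ is even. By
Eq.~(\ref{nu}),
\be
N_++N_-\;\leq\;\int\frac{\om}{p}\,(d\mu_++d\mu_-)
\;=\;\int_0^\infty\frac{|\hat w|^2}{p}\,dp\;\leq\;\frac{E_++E_-}{\nu}\;.
\ee
If $F$ is Hermitian, then $\mu_+=\mu_-$ and this is the bound in (B).

For fermionic $F$, it is the equal-time anticommutator that vanishes for
$|\bx|>2$. The same reasoning then shows that the distribution of $p$ under
$\mu_++\mu_-$ itself has the form $|\hat w|^2dp$, with $w$ as above. Hence
\be
\frac{N_+^2}{E_+}\;\leq\;\int\frac{d\mu_+}{\om}\;\leq\;
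\int\frac{d\mu_++d\mu_-}{p}\;\leq\;\frac{N_++N_-}{\nu}\;.
\ee
A fermionic $V$ has $\la\Om,V\Om\ra=0$, $N_+=1$ and $N_-\leq1$, so that
$Eb\geq\nu/2$. Thus (A) is complete once we know that $\nu>2$.

To estimate $\nu$, use the Chebyshev expansion
$-\ln|x-x'|=\ln2+2\sum_{n\geq1}T_n(x)T_n(x')/n$ and put
$c_n=\int wT_n\,dx$. When $\int w\,dx=0$, the quotient in Eq.~(\ref{nu}) is
$Q/\|w\|^2$, where
\be
Q\;=\;-\frac1\pi\iint\overline{w(x)}\,w(x')\ln|x-x'|\,dx\,dx'
\;=\;\frac2\pi\sum_{n\geq1}\frac{|c_n|^2}{n}\;.
\ee
With $\sigma=\sqrt{1-x^2}$, Parseval's identity reads
$\sum_{n\geq1}|c_n|^2=\frac\pi2\int\sigma|w|^2dx$. The even and odd parts of
$w$ contribute separately. For even $w$, we have
$c_2=\int(2x^2-\frac23)\,w\,dx$ and so $|c_2|^2\leq\frac{32}{45}\|w\|^2$.
Replacing $1/n$ by $1/4$ for $n\geq4$ then gives
\be
Q\;\leq\;\Big(\frac{16}{45\pi}+\frac14\Big)\|w\|^2\;<\;0.37\,\|w\|^2\;.
\ee
For odd $w$, we replace $1/n$ by $1/3$ for $n\geq3$ and apply the
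Cauchy--Schwarz inequality to $c_1=\int xw\,dx$:
\be
Q\;\leq\;\frac{4}{3\pi}|c_1|^2+\frac13\int\sigma|w|^2dx\;\leq\;
\int\Big[\theta\Big(\frac12-\frac\sigma3\Big)+\frac\sigma3\Big]|w|^2dx\;.
\ee
The constant is an elementary integral,
\be
\theta\;=\;\frac4{3\pi}\int_{-1}^1\frac{x^2\,dx}{\frac12-\frac\sigma3}
\;=\;7-\frac{12}{\pi}\left(\sqrt5\,\arctan\sqrt5-1\right)\;=\;0.9951\ldots
\ee
Since $\theta<1$ and $\sigma\leq1$, the bracket is at most $(2+\theta)/6$.
Therefore $\nu\geq6/(2+\theta)>2.003$. In the other direction, $w=x\sigma$
has $c_1=-c_3=\pi/8$, no other non-zero coefficient, and $\|w\|^2=4/15$.
Its quotient is $5\pi/32>0.49$. So $\nu\leq32/5\pi<2.04$, and the supremum
in Eq.~(\ref{nu}) can be taken over odd functions.

This last fact makes (B) sharp. Let $w$ be real, odd and smooth, with
compact support in $(-1,1)$. Smear a free massless field at $t=0$ with
$f(\bx)=w(|\bx|)/|\bx|$, whose Fourier transform is $2\pi i\,\hat w(p)/p$.
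The state $\phi(f)\Om$ is spherically symmetric, and its energy distribution
is proportional to $|\hat w|^2dp/p$. Its mean energy is thus the reciprocal
of the quotient in Eq.~(\ref{nu}), and comes arbitrarily close to $\nu$. The
bounded operators $F=\sin(\eta\phi(f))$ give the same value as
$\eta\to0$.~\footnote{Taking $V=e^{i\eta\phi(f)}$ shows likewise that the
coefficient $1$ on the right of Eq.~(\ref{A}) cannot be raised beyond $\nu$.
Nor is the orthogonal case of (A) empty. If $\Phi$ is the cumulative
distribution function of $\phi(f)$ in the vacuum, then
$V=\exp[2\pi i\,\Phi(\phi(f))]$ gives a strictly localized, spherically
symmetric state of finite energy that is orthogonal to $\Om$.}

It remains to prove (C).~\footnote{The center of energy as a position
variable is discussed by Pryce \cite{pryce}. Bialynicki-Birula and
Bialynicka-Birula \cite{BB} used energy-weighted positions to obtain sharp
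position--momentum uncertainty relations for photons. The capture problem
involves the mean energy instead of the spread of the momentum.} The
velocity $v_i=P_i/H$ is bounded, with $\mathbf{v}^2\leq1$. From
$[K_i,P_j]=i\delta_{ij}H$ and $[K_i,H]=iP_i$, we obtain the bounded
commutator $\sum_i[K_i,v_i]=i(3-\mathbf{v}^2)$. Consequently,
\be
2\;\leq\;\la3-\mathbf{v}^2\ra\;=\;
2\,{\rm Im}\sum_i\la H^{-1/2}K_i\psi,\,H^{1/2}v_i\psi\ra
\;\leq\;2\sqrt{ER^2}\,\sqrt{E}\;,
\ee
which is Eq.~(\ref{C}).

For a massless spinless particle, $\mathbf{K}=\sqrt p\;i\nabla_{\bp}\sqrt p$
on $L^2(d^3p)$. In terms of $h=\sqrt p\,\psi$,
\be
(ER)^2\;=\;\frac{\int|h|^2d^3p\;\int|\nabla h|^2d^3p}
{\left(\int|h|^2d^3p/p\right)^2}\;.
\ee
The center of energy minimizes Eq.~(\ref{R}) over the choice of origin, so
the origin can be held fixed in a first variation. The Euler--Lagrange
equation is then
\be
-\nabla^2h-\frac{2Z}{p}\,h\;=\;-R^2h\;,\qquad Z=ER^2\;.
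\ee
This is the hydrogen problem, with $\bp$ in the role of position. It has
normalizable solutions only for $R=Z/n$ with $n=1,2,\ldots$, which says that
$ER=n$. Conversely, every hydrogen bound state has
$\int\bar h\,\nabla h\,d^3p=0$, and the virial theorem gives $R=Z/n$ and
$E=n^2/Z$, so each one is stationary. The minimum is attained at
$h\propto e^{-Rp}$, and (C) is proved. For $d=R$, the stationary area
increments are
\be
\delta A\;=\;8\pi\, l_P^2\, n\;,\qquad n=1,2,3,\ldots\;,
\label{ladder}
\ee
which is the pattern of Eq.~(\ref{levels}) with $\gamma=8\pi$.

What, then, of the value $4$? By Eq.~(\ref{area}), an increase of $4l_P^2$
means that $Ed=1/2\pi$. According to (C), such a quantum has $R\geq2\pi d$.
According to (A), if it is strictly localized and orthogonal to the vacuum,
then any ball containing it has $b\geq2\pi d$. So it must be spread over
more than six times its distance from the horizon. Soft quanta of this kind
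do exist, with area increments as small as one likes, and the value $4$ has
no special place among them. But no choice of mass, spin or interaction can
make one of them into the compact body of Bekenstein's experiment. The same
goes for $4\ln2$ and $4\ln3$. Unlike the objection in \cite{med}, this one
does not depend on the choice of ensemble.

The limits of these results should be kept in view. They concern the mean
area added by a capture, and the numbers in Eq.~(\ref{ladder}) are
stationary values of that mean, not eigenvalues of an area operator. That
the least increase equals a level spacing is Bekenstein's hypothesis, shared
by both sides of the debate, and we have not proved it. Indeed, Zhang and
Liu \cite{ZL} have recently argued that an exactly uniform spectrum
conflicts with semiclassical correlations across a smooth horizon.
Statements (A)--(C) hold whether or not the spectrum is discrete. Moreover,
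while $8\pi$ is a lower bound for all three notions of size, the exact
infimum depends on the notion. For (A), we know only that the best
coefficient lies between $1$ and $\nu$.

Hod's charged particle \cite{hod-2} is not a counter-example. His value of
$4$ is reached in a background electric field at the threshold of pair
creation. There the electrostatic energy changes Eq.~(\ref{area}) at leading
order, and our assumption of a stable, translation-invariant vacuum fails.
We make no claim about that regime.

To sum up, we have shown that (I) the bound $\delta A\geq8\pi l_P^2$ holds,
with no undetermined factor, for the capture of a strictly localized neutral
body in any local quantum field theory; (II) the best constant is $8\pi\nu$
for excitations made by a weak local source, and exactly $8\pi$ when size is
measured in the mean square; and (III) if the area gap is identified with
the least increase in any of these senses, then $\gamma\geq8\pi$, which
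excludes $4$, $4\ln2$ and $4\ln3$.

\end{document}
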